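\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.55cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\DeclareMathOperator{\diver}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=2.6em}
\allowdisplaybreaks[2]
\title{The finite-energy criterion for limit laws\\ of smooth adapted Wasserstein distances}
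\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine for which $p$ the empirical limit law for the Gaussian-smoothed adapted Wasserstein distance holds as soon as its limit is finite. Let $P$ and $P_n$ be the smoothings, at bandwidth $\sigma$, of a law $\mu$ on $(\R^d)^T$ and of its empirical measure. Let $G$ be the Gaussian limit of the density fluctuation and $N_{P,p}$ the adapted tangent norm. For $1<p<2$, assuming only a polynomial moment, we prove that
\[
 \sqrt n\,\AW_p(P_n,P)\Longrightarrow N_{P,p}(G)\qquad\text{in }[0,\infty].
\]
Hence the root-$n$ rate and the limit law are both equivalent to $N_{P,p}(G)<\infty$. In that case the bootstrap is consistent and the first two moments converge. For $p=2$ the same holds if $\int e^{\beta|a|^2}\mu(da)<\infty$ for some $\beta>1/(2\sigma^2)$. Both ranges are optimal: for every $p\ge2$ we construct a law with $\beta=1/(2\sigma^2)$ for which $N_{P,p}(G)<\infty$ but $\sqrt n\,\AW_p(P_n,P)$ is not tight. For all $1<p<\infty$ we derive the limit law and the bootstrap from an adapted Poincar\'e inequality. This covers every dimension $d$ when $\beta\sigma^2\ge p+\frac12\sqrt{p(T-1)}$, and bounded perturbations of $\kappa$-strongly log-concave laws under the sharp condition $\kappa\sigma^2>p-2$.
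\end{abstract}

\section{Introduction}

The adapted Wasserstein distance $\AW_p$ compares laws of stochastic processes through couplings that respect both filtrations. Unlike the ordinary distance $W_p$, it controls the values of stopping, hedging and other multistage problems \cite{PP,BBBE}. It is also so strong that empirical measures are in general inconsistent for it \cite{BBBW}.

Gaussian smoothing restores consistency. In the static case it leads to dimension-free rates \cite{GG} and to limit laws \cite{GKNR}. Block, Jia, Polyanskiy and Rakhlin \cite{BJPR} found the sub-Gaussian threshold for the root-$n$ rate in smooth $W_2$. Smooth adapted distances were studied in \cite{Hou,BLPW}. Write $P=\mu*\gamma_\sigma$ and $P_n=\widehat\mu_n*\gamma_\sigma$, and let $A\sim\mu$. Larsson, Park and Wiesel \cite[Theorem~4]{LPW} proved that $\E\AW_p(P_n,P)=O(n^{-1/2})$ if $\E e^{\beta|A|^2}<\infty$ with $\beta\sigma^2>4p(2p-1)(T+9)$. Wang \cite{Wang} then obtained the limit law
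\begin{equation}\label{eq:limit}
 \sqrt n\,\AW_p(P_n,P)\Longrightarrow N_{P,p}(G)
\end{equation}
and the consistency of the bootstrap for three classes of laws. These are the compactly supported laws, the scalar laws ($d=1$) with $\beta\sigma^2$ above a threshold linear in $T$, and the bounded perturbations of strongly log-concave laws. For $p>2$, the last class also requires $\beta\sigma^2$ to exceed a threshold linear in $dT$.

The right-hand side of \eqref{eq:limit} is defined in $[0,\infty]$ for every $\mu$, and we ask whether its finiteness is all that is needed. The answer changes at $p=2$. For $1<p<2$, \eqref{eq:limit} holds in $[0,\infty]$ for every law with a sufficiently high polynomial moment. For $p=2$ it does so whenever $\beta\sigma^2>1/2$, whatever $d$ and $T$ are. For each $p\ge2$, however, there is a two-period law with $\beta\sigma^2=1/2$ for which the right-hand side is finite and the left-hand side is not tight. For this law the density fluctuation even satisfies the central limit theorem in the tangent norm. Such an example cannot exist in one period, where $W_p$ is at most $p$ times its linearization \cite{Peyre,Ledoux}. We then give a condition that restores \eqref{eq:limit} for every $p$. It contains the three classes of \cite{Wang}, removes the restriction $d=1$, and in the log-concave case reaches the Gaussian obstruction found there.

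As in \cite{Wang}, the upper bound starts from the flow of an adapted velocity field. In \cite{Wang} the remaining error is controlled by a Lipschitz comparison between $\AW_p$ and a norm on densities, and this is where the structural hypotheses enter. We measure the error in total variation instead, and remove it with the coupling of Eckstein and Pammer \cite{EP}. A perturbation of size $\varepsilon$ leaves an error that is formally of order $\varepsilon^2$, and a total variation error $\delta$ costs about $\delta^{1/p}$. This is negligible exactly when $p<2$. For $p\ge2$ we first reduce the error by finitely many corrections of the velocity.

Some questions remain open. For $p>2$ our condition is only shown to be sufficient. We have not optimized the order of the polynomial moment for $p<2$, and we do not treat $p=1$. Section~\ref{sec:main} states the results and Section~\ref{sec:app} gives two applications. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:est} verifies the hypotheses for sub-Gaussian and log-concave laws.

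\section{Main results}\label{sec:main}

\subsection{Setting and adapted tangent norm}

Let $1<p<\infty$, $d,T\ge1$, $\sigma>0$ and $N=dT$. We write $m'$ for the conjugate of an exponent $m$, and $\jx=(1+|x|^2)^{1/2}$. We identify laws with their densities. Let $\gamma_\sigma=\NN(0,\sigma^2I)$ and $e_a=\gamma_\sigma(\cdot-a)$. Given independent paths $A,A^{(1)},A^{(2)},\dots$ with law $\mu$, the laws $P$ and $P_n$ have densities
\[
 \rho=\E e_A,\qquad \rho_n=\frac1n\sum_{i=1}^ne_{A^{(i)}}.
\]
The bootstrap law $P_n^*$, with density $\rho_n^*$, is formed in the same way from $n$ paths drawn with replacement from the sample.

We realize $P$ as the law of $X=A+\sigma Z$, with $Z$ standard Gaussian and independent of $A$, and put $\FF_t=\sigma(X_{1:t})$. A coupling $(X,Y)$ of two path laws is \emph{bicausal} if, for each $t$, $Y_{1:t}$ is conditionally independent of $X$ given $X_{1:t}$, and symmetrically. With $|x|_{\ell^p}^p=\sum_t|x_t|^p$, the quantity $\AW_p^p$ is the infimum of $\E|X-Y|_{\ell^p}^p$ over such couplings.

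The norm of $L^m(P)$ is $\|\cdot\|_m$. Let $\mathcal A_{P,m}$ be the space of fields $v=(v_1,\dots,v_T)$ with $v_t=v_t(x_{1:t})\in\R^d$ and $\|v\|_m^m=\sum_t\E_P|v_t|^m<\infty$. The \emph{adapted gradient} of $\phi\in C_c^\infty(\R^N)$ is $\nabla^P\phi=(\E_P[\nabla_t\phi\mid\FF_t])_{t\le T}$. The tangent norm of \cite{Wang} is
\begin{equation}\label{eq:N}
\begin{split}
 N_{P,p}(h)&=\inf\bigl\{\|v\|_p:\ v\in\mathcal A_{P,p},\ -\diver(\rho v)=h\bigr\}\\
 &=\sup\Bigl\{\int\phi h:\ \phi\in C_c^\infty(\R^N),\ \|\nabla^P\phi\|_{p'}\le1\Bigr\}.
\end{split}
\end{equation}
The equality, and the attainment of the infimum when it is finite, follow from the Hahn--Banach theorem. We call $N_{P,p}^p$ the energy. Finally, $G$ is the continuous centered Gaussian field with covariance $\Cov(e_A(x),e_A(y))$.

\subsection{The finite-energy criterion}

We say that \emph{the limit theorem holds} if the following three statements are true.
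\begin{enumerate}[label=(L\arabic*)]
\item $N_{P,p}(G)<\infty$ almost surely, and \eqref{eq:limit} holds.
\item The conditional law of $\sqrt n\,\AW_p(P_n^*,P_n)$ given the data converges weakly, in probability, to the law of $N_{P,p}(G)$. Unless $\mu$ is a point mass, this law has no atoms and the convergence holds in Kolmogorov distance.
\item $\E[(\sqrt n\,\AW_p(P_n,P))^j]\to\E[N_{P,p}(G)^j]<\infty$ for $0<j\le2$.
\end{enumerate}

\begin{theorem}[Finite energy is necessary and sufficient]\label{thm:iff}
Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $1<p<2$ and $\E|A|^{k_0}<\infty$, where $k_0$ is a finite constant depending only on $p$ and $N$;
\item $p=2$ and $\E e^{\beta|A|^2}<\infty$ for some $\beta>1/(2\sigma^2)$.
\end{enumerate}
Then either $N_{P,p}(G)<\infty$ almost surely and the limit theorem holds, or $N_{P,p}(G)=\infty$ almost surely and $\sqrt n\,\AW_p(P_n,P)\to\infty$ in probability. For $p=2$, the first alternative occurs if and only if $\E N_{P,2}(e_A-\rho)^2<\infty$.
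\end{theorem}

Neither the range of $p$ in (i) nor the range of $\beta$ in (ii) can be enlarged to include its endpoint, $p=2$ or $\beta=1/(2\sigma^2)$.

\begin{theorem}[Failure of the criterion for $p\ge2$]\label{thm:counter}
Let $2\le p<\infty$, $d=3$ and $T=2$. There is a law $\mu$ with $\E e^{|A|^2/(2\sigma^2)}<\infty$ such that $N_{P,p}(G)<\infty$ almost surely and
\[
 \sqrt n\,N_{P,p}(\rho_n-\rho)\Longrightarrow N_{P,p}(G),
\]
but the sequence $\sqrt n\,\AW_p(P_n,P)$ is not tight.
\end{theorem}

\subsection{Sufficient conditions for every exponent}

Define
\[
 \varpi(x)=\bigl(\E e_A(x)^2\bigr)^{1/2},\qquad \Omega(x)=\jx^{2N+2}\,\varpi(x)/\rho(x).
\]
The weight $\Omega$ is an envelope for the relative fluctuation $G/\rho$. For $1<m<\infty$, consider the \emph{adapted Poincar\'e inequality}
\begin{equation}\label{eq:Pm}
 \int|\phi-\E_P\phi|\,\Omega\,dP\le C\|\nabla^P\phi\|_{m'},\qquad\phi\in C_c^\infty(\R^N).\tag{$\mathrm P_m$}
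\end{equation}
It becomes weaker as $m$ decreases. By \eqref{eq:N} it implies
\begin{equation}\label{eq:solve}
 N_{P,m}\bigl((f-\E_Pf)\rho\bigr)\le C\qquad\text{whenever }|f|\le\Omega.
\end{equation}

\begin{theorem}[Limit theorem under a Poincar\'e inequality]\label{thm:suff}
Let $1<p<\infty$. Suppose that $\mu$ has moments of all orders, that $\Omega\in L^r(P)$ for some $r>p$, and that $(\mathrm P_p)$ holds. Then the limit theorem holds.
\end{theorem}

\begin{corollary}[Exponential moments in any dimension]\label{cor:subg}
Let $1<p<\infty$, suppose that $\E e^{\beta|A|^2}<\infty$, and put $\lambda=2\beta\sigma^2$. The limit theorem holds for every $d$ if $\lambda>1$ and
\begin{equation}\label{eq:threshold}
 \frac{2\lambda}{(1+\lambda)^2}+\frac{T-1}{\lambda(1+\lambda)}<\frac1p .
\end{equation}
In particular, it holds if $\beta\sigma^2\ge p+\frac12\sqrt{p(T-1)}$.
\end{corollary}

The hypotheses of \cite[Theorem~2.6]{Wang} imply $d=1$ and $\frac2{2+\lambda}+\frac{T-1}{1+\lambda}<\frac1{\max(p,2)}$, which is stronger than \eqref{eq:threshold} for all $p$ and $T$. We do not claim that \eqref{eq:threshold} is optimal.

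\begin{corollary}[Log-concave reference laws]\label{cor:lc}
Let $\mu_0=e^{-V_0}$ be a probability density such that $V_0-\kappa|\cdot|^2/2$ is convex, where $\kappa\ge0$. Let $\mu=f\mu_0$, with $f$ bounded above and away from zero. The limit theorem holds whenever
\[
 1<p<2+\kappa\sigma^2 .
\]
\end{corollary}

The constant $2+\kappa\sigma^2$ is sharp. For $\mu=\NN(0,\Sigma)$ with $\Sigma\succ0$ we may take $\kappa=1/\lambda_{\max}(\Sigma)$. If $p>2+\kappa\sigma^2$, projecting onto a top eigenvector and applying \cite[Proposition~2.8]{Wang} gives $\sqrt n\,\AW_p(P_n,P)\to\infty$ in probability. The case $\kappa=0$ includes laws that are not sub-Gaussian.

\subsection{Two-endpoint local expansion}

A dilation reduces all statements to $\sigma=1$, which we assume from now on. We write $\gamma$ for the standard Gaussian density in any dimension, $\Phi$ for the normal distribution function, and $\bar\Phi=1-\Phi$. Let $\HH$ be the separable Hilbert space with norm
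\[
 \|h\|_\HH=\bigl\|\jx^{-2N-1}h/\varpi\bigr\|_{H^{N+1}(\R^N)}.
\]

\begin{proposition}[Uniform two-endpoint bound]\label{prop:upper}
Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $1<p<2$ and $\E|A|^{k_0}<\infty$;
\item $p\ge2$, $\mu$ has moments of all orders, $\Omega\in L^r(P)$ for some $r>p$, and \eqref{eq:Pm} holds, with $m=p$ if $p>2$ and with some $m\in(1,2]$ if $p=2$.
\end{enumerate}
There are $C,c>0$ such that all probability densities $\eta_0,\eta_1\in\HH$ satisfy
\[
 \AW_p(\eta_0,\eta_1)\le N_{P,p}(\eta_1-\eta_0)+C\varepsilon\min(1,\varepsilon^{c}),
\]
where $\varepsilon=\|\eta_0-\rho\|_\HH+\|\eta_1-\rho\|_\HH+N_{P,p}(\eta_1-\eta_0)$.
\end{proposition}

\section{Applications}\label{sec:app}

\paragraph{An explicit test for two scalar periods.}
Let $d=1$ and $T=2$. Write $\rho_1$ for the density of $X_1$, and put $K(x,z)=\Pp(X_2\le z\mid X_1=x)$. In this case the velocity in \eqref{eq:N} is unique and is given by a linear formula \cite[Eq.~(3.1)]{Wang}. By Fubini's theorem, $\E N_{P,p}(G)^p$ is therefore a constant multiple of
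\begin{multline*}
 \int\frac{\Var\bigl(\Phi(x-A_1)\bigr)^{p/2}}{\rho_1(x)^{p-1}}\,dx\\
 +\iint\frac{\Var\bigl(\gamma(x-A_1)[\Phi(z-A_2)-K]-\Phi(x-A_1)\,\partial_xK\bigr)^{p/2}}{\rho(x,z)^{p-1}}\,dx\,dz .
\end{multline*}
An almost surely finite Gaussian seminorm has all moments. So, in the setting of Theorem~\ref{thm:iff}, the limit theorem holds exactly when these two integrals converge.

\paragraph{Optimal stopping.}
Suppose that the limit theorem holds and that $\mu$ is not a point mass. The support of a centered Gaussian measure is a linear space, so $N_{P,p}(G)$ has support $[0,\infty)$ and unique quantiles. If $q_n^*$ is the bootstrap $(1-\alpha)$-quantile, it follows that $\Pp(\sqrt n\,\AW_p(P_n,P)\le q_n^*)\to1-\alpha$. Stopping values with $L$-Lipschitz payoffs are $L$-Lipschitz for $\AW_p$ \cite[Proposition~3.1]{Wang}. Hence the error radius $Lq_n^*/\sqrt n$ proposed in \cite{Wang} has asymptotic coverage at least $1-\alpha$ for all these laws.

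\section{Proofs of the main results}\label{sec:proofs}

\subsection{Adapted divergence and transport with a source}

Let $\rho_{1:t}$ be the density of $X_{1:t}$, and let $k_t=\rho_{1:t}/\rho_{1:t-1}$. For $i\le t$,
\begin{equation}\label{eq:score}
 \nabla_i\log\rho_{1:t}(X_{1:t})=-\E[Z_i\mid\FF_t].
\end{equation}
These scores thus have moments of all orders, whatever $\mu$ is. Put $Dv=-\rho^{-1}\diver(\rho v)$. Call an adapted field \emph{smooth} if $v_t\in C_c^\infty(\R^{dt};\R^d)$ for each $t$. The next lemma is an $L^1$ version of \cite[Lemma~4.4]{Wang}, with the same scheme of proof. Working in $L^1$ removes the need for bounded scores.

\begin{lemma}[Smooth approximation]\label{lem:core}
Let $1<m<\infty$, and let $v\in\mathcal A_{P,m}$ satisfy $Dv\in L^1(P)$. Then $\E_PDv=0$, and there are smooth $v^j$ with $\|v^j-v\|_m+\|Dv^j-Dv\|_1\to0$.
\end{lemma}
\begin{proof}
Put $s_t=\E_P[Dv\mid\FF_t]$. Since $\rho v$ and $\rho Dv$ are integrable, we may integrate out $x_{t+1:T}$. This gives $s_0=0$ and $-\sum_{i\le t}\nabla_i\cdot(\rho_{1:t}v_i)=\rho_{1:t}s_t$. Subtracting $k_t$ times the equation for $t-1$, we get
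\[
 D_tv_t:=-\rho_{1:t}^{-1}\nabla_t\cdot(\rho_{1:t}v_t)=s_t-s_{t-1}+\sum_{i<t}v_i\cdot\nabla_i\log k_t .
\]
This lies in $L^1(P)$ by \eqref{eq:score} and H\"older's inequality. Multiply $v_t$ by a cutoff $\chi(x_{1:t}/M)$, mollify the compactly supported flux $\rho_{1:t}\chi v_t$, and divide by $\rho_{1:t}$. A diagonal choice gives $v_t^j\in C_c^\infty$ with $v_t^j\to v_t$ in $L^m(P)$ and $D_tv_t^j\to D_tv_t$ in $L^1(P)$. Finally,
\[
 Dv=\sum_t\bigl(D_tv_t-v_t\cdot\nabla_t\log(\rho/\rho_{1:t})\bigr),
\]
and the last terms converge in $L^1(P)$, again by \eqref{eq:score}.
\end{proof}

We use the following fact, which goes back to \cite[Lemma~3.5]{EP}; the constant is from \cite[Theorem~2.5]{AHP}. Any two probability densities $\eta,\tilde\eta$ on $(\R^d)^T$ have a bicausal coupling with
\begin{equation}\label{eq:TV}
 \Pp(X\ne Y)\le T\|\eta-\tilde\eta\|_{L^1(\R^N)}.
\end{equation}

\begin{lemma}[Transport with a source]\label{lem:source}
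Let $1<m\le p<k$, $a\ge0$ and $\delta,\theta\in(0,1]$. For $i=0,1$, let $\eta_i$ be a probability density with $\int|x|^k\eta_i\le M$, and let $u_i\in1+C_c^1(\R^N)$ satisfy $|u_i-1|\le\theta$ and $\|\eta_i-u_i\rho\|_{L^1(\R^N)}\le\delta$. Put $u_\tau=(1-\tau)u_0+\tau u_1$ and
\[
 \mathcal R_\tau(w)=u_1-u_0-u_\tau Dw+w\cdot\nabla u_\tau .
\]
Suppose that for each $\tau\in[0,1]$ there are adapted fields $v_\tau,\tilde v_\tau$ with $Dv_\tau,D\tilde v_\tau\in L^1(P)$ and
\[
 \|v_\tau\|_p\le a,\qquad\|\tilde v_\tau\|_m^m\le\delta,\qquad\|\mathcal R_\tau(v_\tau+\tilde v_\tau)\|_1\le\delta .
\]
Then $\AW_p(\eta_0,\eta_1)\le(1+\theta)a+C\delta^{1/p-1/k}$, where $C=C(p,m,k,T,M)$.
\end{lemma}
\begin{proof}
For fixed $w$, the map $\tau\mapsto\mathcal R_\tau(w)$ is continuous in $L^1(P)$. By Lemma~\ref{lem:core} and compactness of $[0,1]$, we may take the fields smooth and piecewise constant in $\tau$, at the price of replacing $(a,\delta)$ by $(a+\delta,2\delta)$. This only changes $C$, so we keep the notation $(a,\delta)$.

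Let $\Psi_\tau$ be the flow of $w_\tau=v_\tau+\tilde v_\tau$. It is a global diffeomorphism, and the $t$-th components of $\Psi_\tau$ and $\Psi_\tau^{-1}$ depend only on $x_{1:t}$. Put
\[
 J_\tau=\frac{(\rho\circ\Psi_\tau)\det\nabla\Psi_\tau}{\rho},\qquad U_\tau=J_\tau\,(u_\tau\circ\Psi_\tau).
\]
Then $\Psi_\tau$ pushes $J_\tau\rho$ to $\rho$ and $U_\tau\rho$ to $u_\tau\rho$. Liouville's formula gives $\partial_\tau J_\tau=-J_\tau\,(Dw_\tau)\circ\Psi_\tau$, so $\partial_\tau U_\tau=J_\tau\,\mathcal R_\tau(w_\tau)\circ\Psi_\tau$. Therefore
\begin{equation}\label{eq:osc}
 \int\bigl(\max_\tau U_\tau-\min_\tau U_\tau\bigr)\,dP\le\int_0^1\|\mathcal R_\tau(w_\tau)\|_1\,d\tau\le\delta .
\end{equation}
Since $U_0=u_0$, it follows that $\|(\Psi_1)_\#\eta_0-\eta_1\|_{L^1}\le3\delta$. Let $X\sim\eta_0$, and couple $\Psi_1(X)$ with $Y\sim\eta_1$ as in \eqref{eq:TV}. The processes $X$ and $\Psi_1(X)$ generate the same filtration, so $(X,Y)$ is bicausal.

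It remains to estimate the cost of this coupling. Using an independent uniform variable, choose an event $E_1$ on which $X$ has the subprobability density $\min(\eta_0,\rho\min_\tau U_\tau)$. Then $\Pp(E_1^c)\le2\delta$ by \eqref{eq:osc}. On $E_1$, the density of $\Psi_\tau(X)$ is at most $u_\tau\rho\le(1+\theta)\rho$. Let $L=\int_0^1|v_\tau(\Psi_\tau(X))|_{\ell^p}\,d\tau$, and define $\tilde L$ in the same way from $\tilde v_\tau$. Jensen's inequality gives
\[
 \E[L^p\one_{E_1}]\le(1+\theta)a^p,\qquad\E[\tilde L^m\one_{E_1}]\le C\delta .
\]
The event $E=E_1\cap\{\tilde L\le1\}\cap\{Y=\Psi_1(X)\}$ therefore satisfies $\Pp(E^c)\le C\delta$. On $E$ we have $|X-Y|_{\ell^p}\le L+\tilde L$ and $\tilde L^p\le\tilde L^m$. On $E^c$ we use H\"older's inequality and the $k$-th moments of $X$ and $Y$. Altogether,
\[
 (\E|X-Y|_{\ell^p}^p)^{1/p}\le(1+\theta)^{1/p}a+(C\delta)^{1/p}+C\delta^{1/p-1/k}.\qedhere
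\]
\end{proof}

\subsection{Two-endpoint tangent expansions}

\begin{lemma}[Envelope]\label{lem:env}
For every law $\mu$ we have $\E\|e_A\|_\HH^2<\infty$, $\Omega\ge\jx$ and $|\nabla\Omega|\le C\jx\Omega$. Every $h\in\HH$ is of class $C^1$, with
\begin{equation}\label{eq:env}
 \jx\,|h/\rho|+|\nabla(h/\rho)|\le C\|h\|_\HH\,\Omega .
\end{equation}
For $1\le r<2$ and $k\ge0$, we have $\int\jx^k\Omega^r\,dP<\infty$ if $\mu$ has a finite moment of sufficiently high order, depending only on $r,k,N$.
\end{lemma}
\begin{proof}
Fix $R$ with $\Pp(|A|\le R)\ge1/2$, and let $j\in\{1,2\}$. Under the probability law proportional to $e_a(x)^j\mu(da)$, the mean of $e^{j|x-a|^2/2}$ is at most $2e^{j(|x|+R)^2/2}$. Hence the mean of $|x-a|^l$ is at most $C_l\jx^l$. Since $|\partial^\alpha e_a(x)|\le C\langle x-a\rangle^{|\alpha|}e_a(x)$, we obtain
\begin{equation}\label{eq:der}
 |\partial^\alpha\rho|\le C\jx^{|\alpha|}\rho,\qquad
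 |\partial^\alpha\varpi^2|\le C\jx^{|\alpha|}\varpi^2,\qquad
 \E|\partial^\alpha e_A|^2\le C\jx^{2|\alpha|}\varpi^2 .
\end{equation}
By the product and chain rules, $\E\|e_A\|_\HH^2\le C\int\jx^{-2N}dx<\infty$. The bounds on $\Omega$ and \eqref{eq:env} follow from $\varpi\ge\rho$, from \eqref{eq:der} and from the embedding $H^{N+1}\subset C_b^1$. Finally $\varpi^2\le\rho$, so $\Omega^r\rho\le\jx^{r(2N+2)}\rho^{1-r/2}$. H\"older's inequality gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
In case (a) put $r=(p+2)/2$ and $m=p$. An exponent $k>p$ is chosen at the end of the proof, and in case (a) it depends only on $p$. By Lemma~\ref{lem:env}, for a suitable $k_0(p,N)$ we have in both cases
\[
 \Omega\in L^r(P),\qquad r>p,\qquad\int|x|^k\eta_i\le C(1+\varepsilon).
\]
The last bound proves the proposition when $\varepsilon$ is bounded away from zero, so let $\varepsilon>0$ be small. Call a number \emph{negligible} if it is $O(\varepsilon^{p+c})$ for some $c>0$, uniformly in $\eta_0,\eta_1$ and $\tau$. Call a function negligible if its $L^1(P)$ norm is.

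\emph{Step 1: truncation.} Fix $\zeta\in(0,1)$ with $1+(1-\zeta)(r-1)>p$. Let $\chi=\chi_0(\varepsilon^{1-\zeta}\Omega)$, where $\chi_0$ is smooth with values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $\chi$ has compact support and $|\nabla\chi|\le C\jx$. Put
\[
 u_i=1+\chi\,(\eta_i/\rho-1),\qquad g=\min(\varepsilon\Omega,\varepsilon^\zeta).
\]
By \eqref{eq:env} and $g\le1$,
\begin{equation}\label{eq:g}
 |u_\tau-1|+|\nabla u_\tau|\le Cg,\qquad\|g\|_j\le C\varepsilon^{\min(1,r/j)}\quad(j\ge1).
\end{equation}
The function $\varepsilon\Omega(1-\chi)$ is negligible, since its integral is at most $\varepsilon^{1+(1-\zeta)(r-1)}\|\Omega\|_r^r$. Hence $\eta_i/\rho-u_i$ is negligible.

Let $s=(\eta_1-\eta_0)/\rho$, and choose an adapted $v$ with $Dv=s$ and $\|v\|_p=N_{P,p}(\eta_1-\eta_0)$. Fix $\tau$. Then
\[
 \mathcal R_\tau(v)=(\chi-1)s+R_0,\qquad R_0=-(u_\tau-1)s+v\cdot\nabla u_\tau .
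\]
The first term is negligible. Since $|s|\le Cg$ on the support of $\chi$, we have $|R_0|\le CgV_0$, where $V_0=g+|v|$ satisfies $\|V_0\|_p\le C\varepsilon$. We now find $\tilde v$ such that $\|\tilde v\|_m^m$ and $\mathcal R_\tau(v+\tilde v)$ are negligible.

\emph{Step 2: the case $p<2$.} Take $\tilde v=0$. Since $r<p'$, \eqref{eq:g} gives $\|R_0\|_1\le C\varepsilon^{1+r/p'}$. This is negligible, because $1+r/p'>1+p/p'=p$.

\emph{Step 3: a correction, for $p\ge2$.} Let $\omega\in(0,1)$ satisfy
\begin{equation}\label{eq:omega}
 2+(1-\omega)(p-1-p/r)>p .
\end{equation}
All small $\omega$ qualify because $r>p$. If $p=2$, all $\omega<1$ qualify. Suppose that for some adapted field $w$ and some $j\ge0$,
\[
 \mathcal R_\tau(w)-R_j\ \text{is negligible},\qquad|R_j|\le CgV_j,\qquad\|V_j\|_p\le C\varepsilon^{1+j\omega}.
\]
Let $S=\{V_j>\varepsilon^{(j+1)\omega}\}$, so that $P(S)\le C\varepsilon^{p(1-\omega)}$. By H\"older's inequality,
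\[
 \|R_j\one_S\|_1\le C\|g\|_r\|V_j\|_p\,P(S)^{1-1/p-1/r},
\]
which is negligible by \eqref{eq:omega}. The remaining part $f=R_j\one_{S^c}$ satisfies $|f|\le C\varepsilon^{1+(j+1)\omega}\Omega$. Integration by parts and $\E_PDw=0$ give $\E_P\mathcal R_\tau(w)=\E_P(u_1-u_0)$. This is negligible by Step~1, so $\E_Pf$ is negligible too.

By \eqref{eq:solve} there is an adapted $\tilde w$ with $D\tilde w=f-\E_Pf$ and $\|\tilde w\|_m\le C\varepsilon^{1+(j+1)\omega}$. Adding $\tilde w$ to $w$ cancels $f$ in the residual. More precisely, $\mathcal R_\tau(w+\tilde w)-R_{j+1}$ is negligible, where
\[
 R_{j+1}=-(u_\tau-1)D\tilde w+\tilde w\cdot\nabla u_\tau .
\]
With $V_{j+1}=|D\tilde w|+|\tilde w|$ we have $|R_{j+1}|\le CgV_{j+1}$ and $\|V_{j+1}\|_m\le C\varepsilon^{1+(j+1)\omega}$.

\emph{Step 4: iteration.} If $p>2$, then $m=p$, so Step~3 can be repeated, starting from $w=v$. Stop at the first $j$ with $2+j\omega>p$. Then $\|R_j\|_1\le C\|g\|_{p'}\|V_j\|_p\le C\varepsilon^{2+j\omega}$ is negligible. The sum $\tilde v$ of the corrections has $\|\tilde v\|_p^p\le C\varepsilon^{p(1+\omega)}$, which is also negligible.

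If $p=2$, decrease $m$ so that $m'\ge r$, and choose $\omega<1$ with $(1+\omega)m>2$. Apply Step~3 once, and let $\tilde v$ be the correction. Then $\|\tilde v\|_m^m\le C\varepsilon^{(1+\omega)m}$ and $\|R_1\|_1\le C\varepsilon^{1+\omega+r/m'}$. Both are negligible, since $1+\omega+r/m'>2/m+2/m'=2$.

\emph{Step 5: conclusion.} Lemma~\ref{lem:source} applies with $a=N_{P,p}(\eta_1-\eta_0)\le\varepsilon$, $\theta=C\varepsilon^\zeta$ and $\delta=C\varepsilon^{p+c}$, where $c>0$ depends only on $p,r,m$. Choose $k$ with $(p+c)(1/p-1/k)>1$.
\end{proof}

The matching lower bound is a dual form of the argument in \cite[Lemma~4.6]{Wang}.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\phi\in C_c^\infty(\R^N)$ satisfy $\|\nabla^P\phi\|_{p'}\le1$. For positive probability densities $\eta_0,\eta_1$ with finite $p$-th moments,
\[
 \int\phi\,(\eta_1-\eta_0)\le\bigl(1+C_\phi\|\eta_0-\rho\|_{L^1}\bigr)\AW_p(\eta_0,\eta_1)+C_\phi\,\AW_p(\eta_0,\eta_1)^{\min(p,2)}.
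\]
\end{lemma}
\begin{proof}
We have $\phi(y)-\phi(x)\le\nabla\phi(x)\cdot(y-x)+C_\phi|y-x|^{\min(p,2)}$. For a bicausal coupling $(X,Y)$, we may replace $\nabla_t\phi(X)$ by $\E[\nabla_t\phi(X)\mid X_{1:t}]$ in $\E[\nabla_t\phi(X)\cdot(Y_t-X_t)]$. H\"older's inequality then bounds the linear term by
\[
 \|\nabla^{\eta_0}\phi\|_{L^{p'}(\eta_0)}\,(\E|X-Y|_{\ell^p}^p)^{1/p}.
\]
The map $(a,b)\mapsto|a|^{p'}b^{1-p'}$ is Lipschitz on the cone $|a|\le\|\nabla\phi\|_\infty b$. Apply this to $(\int\nabla_t\phi\,\eta\,dx_{t+1:T},\,\eta_{1:t})$ for $\eta=\eta_0$ and $\eta=\rho$, and integrate. This gives $\|\nabla^{\eta_0}\phi\|_{L^{p'}(\eta_0)}^{p'}\le1+C_\phi\|\eta_0-\rho\|_{L^1}$.
\end{proof}

\subsection{Statistical limits and bootstrap}\label{sec:stat}

Let $\xi$ be a centered, square-integrable element of a separable Banach space. We use the following classical results.
\begin{enumerate}[label=(B\arabic*)]
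\item $\xi$ satisfies the central limit theorem (CLT) if the space has type $2$. It also does so if the space has cotype $2$ and some Gaussian element of the space has the covariance of $\xi$ \cite[Theorems~10.5 and~10.7]{LT}.
\item If $\xi$ satisfies the CLT, the squared norms of the normalized sums are uniformly integrable \cite{dAG}. Moreover, the conditional laws of the centered, normalized bootstrap sums converge weakly, in probability, to the same Gaussian limit \cite{GZ}.
\end{enumerate}

Let $\BB$ be the space of distributions with $N_{P,p}<\infty$. It is a quotient of $\mathcal A_{P,p}$. Hence it is separable, reflexive and strictly convex, and has type $2$ if $p\ge2$. Its dual is a subspace of $\mathcal A_{P,p'}$. For $p\le2$ this dual has type $2$, so $\BB$ has cotype $2$.

Take a sequence $\phi_1=0,\phi_2,\dots$ that is dense among the test functions in \eqref{eq:N}, and put $N^J(h)=\max_{j\le J}\int\phi_jh$. Then $N^J\uparrow N_{P,p}$. In particular, $N_{P,p}$ is lower semicontinuous on $\HH$. Test functions generate the Borel $\sigma$-field of $\BB$, and by reflexivity they are dense in $\BB^*$. Thus a random element of $\HH$ that lies in $\BB$ almost surely is a random element of $\BB$, and it is Gaussian in $\BB$ if it is Gaussian in $\HH$.

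\begin{proof}[Proof of Theorems~\ref{thm:iff} and~\ref{thm:suff}]
Proposition~\ref{prop:upper} applies under the hypotheses of either theorem. For Theorem~\ref{thm:iff}(ii), this is shown in Section~\ref{sec:subg}. Put
\[
 \xi=e_A-\rho,\qquad G_n=\sqrt n(\rho_n-\rho),\qquad G_n^*=\sqrt n(\rho_n^*-\rho_n).
\]
By Lemma~\ref{lem:env} and (B1), $G_n\Longrightarrow G$ in $\HH$. Also $\HH\subset L^1(\R^N)$ continuously, by \eqref{eq:env}. By the Gaussian zero--one law for Borel subspaces, $N_{P,p}(G)$ is almost surely finite or almost surely infinite.

\emph{Lower bound.} Apply Lemma~\ref{lem:lower} to $\phi_1,\dots,\phi_J$. On the event $\sqrt n\,\AW_p(P_n,P)\le N^J(G_n)$ its error terms are $o_\Pp(n^{-1/2})$. Hence, for each $J$,
\begin{equation}\label{eq:lowJ}
 \sqrt n\,\AW_p(P_n,P)\ge N^J(G_n)-o_\Pp(1),\qquad N^J(G_n)\Longrightarrow N^J(G).
\end{equation}
If $N_{P,p}(G)=\infty$, letting $J\to\infty$ proves divergence in probability.

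\emph{The CLT in $\BB$.} Under $(\mathrm P_p)$, \eqref{eq:solve} and \eqref{eq:env} give $N_{P,p}(h)\le C\|h\|_\HH$ when $\int h=0$. So in Theorem~\ref{thm:suff}, $\xi$ is square integrable in $\BB$ and satisfies the CLT there.

We show that the same is true if $p\le2$ and $N_{P,p}(G)<\infty$. Fernique's theorem gives $\E N_{P,p}(G)^2<\infty$. Let $(S_j)$ be a finite partition of $\R^N$, up to $\mu$-null sets, into sets of positive measure, and let $\xi_j=\E[\xi\mid A\in S_j]$. By the decomposition of the covariance, $G$ has the law of $G'+G''$. Here $G'=\sum_j\mu(S_j)^{1/2}Z_j\xi_j$ with independent standard normal $Z_j$, and $G''$ is an independent centered Gaussian element of $\HH$. Since $G'$ is the average of $G'+G''$ and $G'-G''$, we have $\E N_{P,p}(G')^2\le\E N_{P,p}(G)^2$. In particular each $\xi_j$ lies in $\BB$, and cotype $2$ gives
\[
 \sum_j\mu(S_j)N_{P,p}(\xi_j)^2\le C\,\E N_{P,p}(G)^2 .
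\]
Let the partitions increase to the Borel $\sigma$-field. Martingale convergence in $\HH$, lower semicontinuity and Fatou's lemma give $\E N_{P,p}(\xi)^2<\infty$. Now (B1) gives the CLT in $\BB$. Conversely, for $p=2$ the condition $\E N_{P,2}(\xi)^2<\infty$ gives the CLT by type $2$, and hence $N_{P,2}(G)<\infty$.

\emph{Limit and moments.} We now have $G_n\Longrightarrow G$ in both $\HH$ and $\BB$. Proposition~\ref{prop:upper} gives $\sqrt n\,\AW_p(P_n,P)\le N_{P,p}(G_n)+o_\Pp(1)$. On the other hand, $(N_{P,p}-N^J)(G_n)\Longrightarrow(N_{P,p}-N^J)(G)$, and the latter tends to $0$ as $J\to\infty$. With \eqref{eq:lowJ}, this yields
\[
 \sqrt n\,\AW_p(P_n,P)=N_{P,p}(G_n)+o_\Pp(1),
\]
and (L1) follows. Proposition~\ref{prop:upper} also gives $\sqrt n\,\AW_p(P_n,P)\le C(\|G_n\|_\HH+N_{P,p}(G_n))$. Hence (L3) follows from (B2).

\emph{Bootstrap.} By (B2), $G_n^*$ converges to $G$ in $\HH$ and in $\BB$, conditionally and hence unconditionally. The preceding argument, with $(\eta_0,\eta_1)=(\rho_n,\rho_n^*)$, gives
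\[
 \sqrt n\,\AW_p(P_n^*,P_n)=N_{P,p}(G_n^*)+o_\Pp(1).
\]
By Markov's inequality the remainder is also conditionally small, in probability. This proves the weak convergence in (L2).

For the absence of atoms we follow \cite{Wang}. If $\mu$ is not a point mass, then $G\ne0$. So $G=Zh+G^\perp$ with $h\in\BB\setminus\{0\}$ and a standard normal $Z$ independent of $G^\perp$. The function $z\mapsto N_{P,p}(zh+G^\perp)^p$ is strictly convex, so it takes each value at most twice. Thus $N_{P,p}(G)$ has no atoms, and P\'olya's theorem gives convergence in Kolmogorov distance.
\end{proof}

\subsection{The counterexample}

We prove Theorem~\ref{thm:counter}. The second coordinate of the path is a binary label, whose conditional probability given $X_1$ never exceeds $1/2$. To first order, a fluctuation of this probability can be absorbed by a small displacement of $X_1$. But no displacement can produce a value above $1/2$, whereas sampling does.

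\paragraph{Labelled measures.}
Fix a unit vector $\mathbf e\in\R^3$. We consider atomic measures $\mu$ on paths $(a_1,\ell\mathbf e)$, with $a_1\in\R^3$ and $\ell\in\{0,1\}$, such that $\mu\ge\delta_0$ and $\mu$ has total mass at most $2$. They are normalized when we sample from them, which affects only absolute constants. Let $f_\mu(x)=\int\gamma(x-a_1)\,d\mu$, and let $w_\mu(x)$ be the conditional probability of $\ell=1$ given $X_1=x$. Then $f_\mu\ge\gamma$ and $\nabla w_\mu(x)=\Cov(\ell,A_1\mid X_1=x)$. As in Lemma~\ref{lem:env}, $|\nabla w_\mu|\le C\jx$ with an absolute constant. We always require $w_\mu\le1/2$.

Let $f_n,w_n$ be the same objects for the empirical measure. Under a bicausal coupling of $P$ and $P_n$, we have $\E[Y_2-X_2\mid X_1,Y_1]=(w_n(Y_1)-w_\mu(X_1))\mathbf e$. Therefore
\begin{equation}\label{eq:excess}
 \AW_p(P_n,P)^p\ge\int(w_n-\tfrac12)_+^p\,f_n .
\end{equation}

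Next let $h=h^0(x_1)\gamma(x_2)+h^1(x_1)\gamma(x_2-\mathbf e)$ be a difference of two kernels $e_a$. A \emph{flux} for $h$ is a field $J$ on $\R^3$ with $-\diver J=h^0+h^1$ and $|J(x)|\le Ce^{C|x|}\gamma(x)$ for some $C$. For example, $a_1\int_0^1\gamma(x-\tau a_1)\,d\tau$ is a flux for $e_a-e_0$. Put
\[
 S=h^1-w_\mu(h^0+h^1)+J\cdot\nabla w_\mu,\qquad
 \mathcal E_\mu(h,J)=\Bigl(\int(|J|+|S|)^pf_\mu^{1-p}\Bigr)^{1/p}.
\]
The adapted field given by $v_1=J/f_\mu$ and $\rho v_2=S(x_1)\,\mathbf e\int_0^1\gamma(x_2-\tau\mathbf e)\,d\tau$ solves $-\diver(\rho v)=h$. Since $\rho\ge f_\mu(x_1)\gamma(x_2)/2$, we get
\begin{equation}\label{eq:NE}
 N_{P,p}(h)\le C_p\,\mathcal E_\mu(h,J).
\end{equation}
The quantity $\mathcal E_\mu$ is subadditive in $(h,J)$. For fixed $(h,J)$, dominated convergence shows that it is bounded in $\mu$ and continuous for total variation. We assign to each atom $a$ a flux $J_a$ for $e_a-e_0$, and set
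\[
 \mathcal C(\mu)=\sum_a\mu\{a\}\,\mathcal E_\mu(e_a-e_0,J_a)^2 .
\]
Call $\mu$ \emph{admissible} if it has finite support, $w_\mu\le1/2$, $\int e^{|a|^2/2}d\mu<2$ and $\mathcal C(\mu)<1$. The measure $\delta_0$ is admissible.

\begin{lemma}[One block]\label{lem:block}
There is $c=c(p)>0$ with the following property. Let $\mu'$ be admissible and $M\ge1$. By adding new atoms of arbitrarily small total mass, and fluxes for them, one can obtain an admissible $\mu''$, an integer $n\ge M$ and $\delta>0$ such that
\[
 \Pp\bigl(n^{p/2}\AW_p(P_n,P)^p\ge cM\bigr)\ge c
\]
for every labelled measure $\mu\ge\mu''$ with $w_\mu\le1/2$ and $(\mu-\mu'')(\R^6)\le\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Start from $\delta_0$ and apply the lemma with $M=1,2,\dots$, keeping the total mass added after each stage below the $\delta$ of that stage. For the limit measure $\mu$, the sequence $\sqrt n\,\AW_p(P_n,P)$ is not tight, and $\int e^{|a|^2/2}d\mu\le2$. Fatou's lemma gives $\mathcal C(\mu)\le1$. By \eqref{eq:NE}, $e_A-e_0$ is then square integrable in $\BB$, and hence so is $e_A-\rho$. Since $\BB$ has type $2$, (B1) gives $\sqrt n(\rho_n-\rho)\Longrightarrow G$ in $\BB$.
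\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Write $x_1=(y,z,\zeta)$. Fix a small $\epsilon>0$, depending on $p$, $M$ and $1-\mathcal C(\mu')$.

\emph{Step 1: the profile in $z$.} For $s\ge2$, let $\nu$ be the measure on pairs $(z,\ell)$ with mass $1$ at $(0,1)$ and mass $\frac12e^{s^2/2}$ at each of $(\pm s,0)$. Denote its three atoms by $(z_j,\ell_j)$ and their masses by $m_j\ge1$. Its smoothed $z$-density and its conditional label probability are
\[
 g(z)=\gamma(z)(1+\cosh sz),\qquad w_0(z)=(1+\cosh sz)^{-1}\le\tfrac12 .
\]
The functions $d_j(z)=\gamma(z-z_j)(\ell_j-w_0(z))$ satisfy $m_j|d_j|\le\gamma$. Take $\chi\in C_c^\infty(\R\setminus\{0\})$ with values in $[0,1]$, and put $q_j(z)=-\chi(sz)d_j(z)/w_0'(z)$. Then $q_j\in C_c^\infty(\R)$ and $m_j|q_j|\le C_\chi\gamma/s$. Therefore
\begin{equation}\label{eq:profile}
\begin{split}
 m_j^p\int\bigl(|q_j|+|d_j+q_jw_0'|\bigr)^pg^{1-p}\,dz
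 &\le\frac1s\int\Bigl(\frac{C_\chi}s+1-\chi(z)\Bigr)^p(1+\cosh z)^{1-p}\,dz\\
 &\le\epsilon/s,
\end{split}
\end{equation}
where we choose first $\chi$ and then $s$ to obtain the last inequality.

\emph{Step 2: the block.} Let $y_0\ge1$ exceed the $y$-coordinates of all atoms of $\mu'$ by at least $1$. In the variables $y$, $(z,\ell)$ and $\zeta$, define
\[
 \mu''=\mu'+(\alpha_0\delta_{y_0}+\alpha\delta_{y_0+L})\otimes\nu\otimes\sum_{i=1}^K\delta_i,
 \qquad\alpha=\alpha_0e^{-L^2/2-Lb}.
\]
Call the new atoms \emph{near} or \emph{far} according as $y=y_0$ or $y=y_0+L$. Let $b_0\ge y_0$ be a large constant, depending only on $y_0$ and the objects of Step~1. We arrange that
\begin{equation}\label{eq:Gamma}
 b_0\le b\le(p-\tfrac32)L,\qquad K^{p/2}=K,\qquad
 \Gamma:=K\alpha^{1-p/2}\,\bar\Phi(b)/s\in[M,2M].
\end{equation}
If $p=2$, take $b=b_0$ and $K=\lceil Ms/\bar\Phi(b_0)\rceil$. If $p>2$, take $K=1$. In both cases we next fix a small $\alpha_0$, and finally let $L\to\infty$. For $p>2$ and $b=\tau L$ with $\tau>0$,
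\[
 2L^{-2}\log\Gamma\longrightarrow(p-2)(\tau+\tfrac12)-\tau^2 .
\]
This limit is positive for small $\tau$ and equals $-1/4$ at $\tau=p-\frac32$. By continuity, some $b=b(L)$ satisfies \eqref{eq:Gamma} for large $L$. Below, $C_p$ depends only on $p$, while $C$ may depend on everything fixed before $L$.

Put $w=w_{\mu''}$. It is a convex combination of $w_{\mu'}$ and $w_0$, so $w\le1/2$. Since $b\ge y_0$, we have $\alpha e^{(y_0+L)^2/2}\le\alpha_0e^{y_0^2/2}$. So the added mass and the added exponential moment are $O(\alpha_0)$, uniformly in $L$. Give the near atoms any fixed fluxes. Their contribution to $\mathcal C(\mu'')$ is $O(\alpha_0)$. The contribution of the old atoms tends to $\mathcal C(\mu')$ as $\alpha_0\to0$, uniformly in $L$. For admissibility it remains to show that the far atoms contribute little.

\emph{Step 3: fluxes for the far atoms.} Put $u=y-y_0-L$ and
\[
 F(y)=\gamma(u)-\gamma(u+L),\qquad H(y)=\bar\Phi(u)-\bar\Phi(u+L),\qquad
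 \varphi(y)=\alpha\gamma(u)\bigl(1+e^{L(b-u)}\bigr).
\]
Here $\varphi$ is the smoothing of $\alpha_0\delta_{y_0}+\alpha\delta_{y_0+L}$, so $f_{\mu''}\ge\varphi(y)g(z)\gamma(\zeta-i)$ for each $i$. Let $h_{ij}$ be the kernel of the far atom with indices $(i,j)$ minus that of the corresponding near atom. Since $H'=-F$, a flux for $h_{ij}$ is
\[
 J_{ij}=\gamma(\zeta-i)\,\Bigl(H(y)\bigl[\gamma(z-z_j)+q_j'(z)\bigr],\ F(y)q_j(z),\ 0\Bigr).
\]
If $w$ were equal to $w_0$, the corresponding $S$ would be $\gamma(\zeta-i)F(y)(d_j+q_jw_0')$.

Let $I=\alpha^{1-p}\bar\Phi(b)$. By \eqref{eq:Gamma}, $I\ge e^{L^2/4}$ for large $L$. We claim that
\begin{equation}\label{eq:yint}
 \int\gamma(u)^p\varphi^{1-p}\,dy\le C_pI,\qquad
 \int_{u\le b/2}(|F|+H)^p\varphi^{1-p}\,dy=o(L^{-p}I).
\end{equation}
For $u\ge b$ we have $\gamma(u)^p\varphi^{1-p}\le\alpha^{1-p}\gamma(u)$. For $u\le b$, the bound $\gamma(u)\le\gamma(b)e^{b(b-u)}$, together with \eqref{eq:Gamma} and $\gamma(b)\le2b\bar\Phi(b)$, gives
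\[
 \gamma(u)^p\varphi^{1-p}\le2pL\,I\,e^{-L(b-u)/2}.
\]
This proves the first claim. For the second, we split the range into three parts.
\begin{itemize}
\item On $0\le u\le b/2$ we have $|F|+H\le3\gamma(u)$, and the contribution is $O(e^{-Lb/4}I)$.
\item On $-L\le u\le0$ we have $|F|+H\le2$ and $\varphi\ge\alpha\gamma(0)e^{Lb}$. Since $e^{-(p-1)Lb}\le e^{-b^2-Lb/2}$, the contribution is $O(Le^{-Lb/2}I)$.
\item On $u\le-L$ we have $|F|+H\le3\gamma(u+L)$ and $\varphi\ge\alpha_0\gamma(u+L)$, and the contribution is $O(1)$.
\end{itemize}
This proves \eqref{eq:yint}.

The support of $\mu''$ has diameter $O(L)$, so $|\nabla w|\le CL$. By \eqref{eq:yint}, the region $u\le b/2$ therefore contributes $o(I)$ to $\mathcal E_{\mu''}(h_{ij},J_{ij})^p$.

In the region $u\ge b/2$ we have $0\le F\le\gamma(u)$ and $0\le H\le2\gamma(u)/b$. Let $\pi(x_1)$ be the conditional probability of the atoms of $\mu'$. Comparison with one near atom gives $\pi\le Ce^{-L}e^{C(|z|+|\zeta|)}$ in this region. Since $w-w_0=\pi(w_{\mu'}-w_0)$ and $|\nabla\pi|\le CL\pi$,
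\[
 |w-w_0|+|\nabla(w-w_0)|\le CLe^{-L}e^{C(|z|+|\zeta|)}.
\]
So replacing $w$ by $w_0$ in this region changes the integral by $o(I)$. By \eqref{eq:profile} and \eqref{eq:yint},
\[
 \mathcal E_{\mu''}(h_{ij},J_{ij})^p
 \le C_pI\Bigl(\frac{\epsilon}{sm_j^p}+b_0^{-p}\int|\gamma(z-z_j)+q_j'|^pg^{1-p}\,dz+o(1)\Bigr)
 \le\frac{C_p\,\epsilon I}{sm_j^p},
\]
if $b_0$, and then $L$, is large. Using $m_j\ge1$ and \eqref{eq:Gamma}, we obtain
\[
 \sum_{i,j}\alpha m_j\,\mathcal E_{\mu''}(h_{ij},J_{ij})^2
 \le3K\alpha\,(C_p\epsilon I/s)^{2/p}=3(C_p\epsilon\Gamma)^{2/p}\le3(2C_p\epsilon M)^{2/p}.
\]
Give each far atom the sum of $J_{ij}$ and the flux of its near atom. The far atoms then contribute at most $6(2C_p\epsilon M)^{2/p}+O(\alpha)$ to $\mathcal C(\mu'')$. Hence $\mu''$ is admissible if $\epsilon$ was chosen small enough.

\emph{Step 4: the sampling error.} Put $\varkappa=\bar\Phi(b)/s$ and $\delta=\alpha\varkappa$, and consider the disjoint sets
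\[
 U_i=\{u>b,\ |z|<1/s,\ |\zeta-i|<1/2\},\qquad1\le i\le K .
\]
On $U_i$ we have $\varphi\le2\alpha\gamma(u)$, and both $g$ and $\sum_l\gamma(\zeta-l)$ are bounded by absolute constants. After smoothing, $\mu'$ gives $U_i$ mass at most $2\bar\Phi(L+b+1)\le2e^{-L}\alpha\bar\Phi(b)/\alpha_0$. So, for large $L$ and every $\mu$ as in the lemma, $\int_{U_i}f_\mu\le C_0\alpha\varkappa$ with an absolute constant $C_0$.

Let $n=\lfloor\vartheta/\alpha\rfloor$, where $\vartheta$ is a small absolute constant; then $n\ge M$ for large $L$. Let $a^i$ be the far atom with $\zeta=i$ and label $1$. It has mass $\alpha$ under $\mu''$, so it appears in the sample with probability at least $1-e^{-\vartheta/4}$. When it does, $\int_{U_i}w_nf_n\ge c_0\varkappa/n$ with an absolute constant $c_0>0$.

Condition on the set of indices of the samples equal to $a^i$. The conditional mean of $\int_{U_i}(1-w_n)f_n$ is at most $2C_0\vartheta\varkappa/n$. For small $\vartheta$, this integral is thus at most $c_0\varkappa/(3n)$ with conditional probability at least $1/2$. Call $i$ \emph{good} if both events occur. For good $i$, the $f_n$-average of $w_n$ over $U_i$ is at least $3/4$. Jensen's inequality then gives
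\[
 \int_{U_i}(w_n-\tfrac12)_+^p\,f_n\ge4^{-p}c_0\varkappa/n .
\]
Each $i$ is good with probability at least an absolute constant $c_1>0$. Hence, with probability at least $c_1/2$, at least $c_1K/2$ indices are good. On that event, \eqref{eq:excess} gives
\[
 n^{p/2}\AW_p(P_n,P)^p\ge\tfrac12\,4^{-p}c_0c_1K\varkappa\,n^{p/2-1}\ge c\,\Gamma\ge cM.\qedhere
\]
\end{proof}

\section{Estimates for unbounded path laws}\label{sec:est}

\subsection{From conditional to adapted Poincar\'e inequalities}

The next lemma allows a loss of integrability at each date. Neither uniform Poincar\'e constants nor Lipschitz kernels are then needed.

\begin{lemma}\label{lem:chain}
Let $\theta_1,\dots,\theta_T\in(0,1]$. Suppose that, for each $t$ and all $1\le a<\theta_tb<\infty$,
\begin{equation}\label{eq:cond}
 \|\psi-\E_P[\psi\mid\FF_{t-1}]\|_a\le C_{a,b}\|\nabla_t\psi\|_b,\qquad\psi\in C_c^\infty(\R^{dt}).
\end{equation}
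If $\Omega\in L^r(P)$ and $1-1/m<(1-1/r)\prod_t\theta_t$, then \eqref{eq:Pm} holds.
\end{lemma}
\begin{proof}
Let $\psi_t=\E_P[\phi\mid\FF_t]\in C_c^\infty(\R^{dt})$ and $b_t=m'\prod_{i>t}\theta_i$. We show by backward induction that $\|\phi-\psi_t\|_a\le C\|\nabla^P\phi\|_{m'}$ for all $1\le a<b_t$. This is trivial for $t=T$. Differentiation gives
\[
 \nabla_t\psi_t=\E_P[\nabla_t\phi\mid\FF_t]+\E_P[(\phi-\psi_t)\nabla_t\log\rho\mid\FF_t].
\]
By \eqref{eq:score}, H\"older's inequality and the claim for $t$, we get $\|\nabla_t\psi_t\|_b\le C\|\nabla^P\phi\|_{m'}$ for all $1\le b<b_t$. Applying \eqref{eq:cond} to $\psi_t$ gives the claim for $t-1$. Since $r'<b_0$, H\"older's inequality completes the proof.
\end{proof}

\subsection{Laws with an exponential moment}\label{sec:subg}

\begin{lemma}\label{lem:subg}
Suppose that $\E e^{\lambda|A|^2/2}<\infty$ with $\lambda>1$. Then $\Omega\in L^r(P)$ for all $r<(1+\lambda)^2/(2\lambda)$. Moreover, \eqref{eq:cond} holds with $\theta_1=1$ and $\theta_t=1-\frac1{\lambda(1+\lambda)}$ for $t\ge2$.
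\end{lemma}
\begin{proof}
Put $L_a(x)=e^{a\cdot x-|a|^2/2}$ and $L=\E L_A=\rho/\gamma$. By Jensen's inequality and by completing the square,
\begin{equation}\label{eq:L}
 L(x)\ge e^{-C\jx},\qquad L_a(x)^j\le e^{\lambda|a|^2/2}\exp\Bigl(\frac{j^2|x|^2}{2(j+\lambda)}\Bigr)\quad(j\ge1).
\end{equation}
The same bounds hold for the marginals.

\emph{The envelope.} Since $(1+\lambda)^2/(2\lambda)>2$, we may assume $r\ge2$. Let $j=2\lambda/(\lambda-1)>2$. H\"older's inequality gives $\E L_A^2\le L^{(j-2)/(j-1)}(\E L_A^j)^{1/(j-1)}$. Insert this into
\[
 \Omega^r\rho=\jx^{r(2N+2)}(\E L_A^2)^{r/2}L^{1-r}\gamma .
\]
The resulting power of $L$ is negative, so \eqref{eq:L} gives
\[
 \Omega^r\rho\le e^{C\jx}\exp\Bigl(\frac{rj^2}{2(j-1)(j+\lambda)}\cdot\frac{|x|^2}2\Bigr)\gamma(x).
\]
This is integrable if $r<2(j-1)(j+\lambda)/j^2=(1+\lambda)^2/(2\lambda)$.

\emph{A conditional moment.} Put $U=X_{1:t-1}$, and let
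\[
 \Lambda=\E[e^{|A_t|^2/2}\mid U],\qquad M(u)=\E[e^{\lambda|A_t|^2/2}\mid U=u].
\]
For $t=1$ these are constants. For $t\ge2$, let $L$ now refer to the first $t-1$ dates. Then \eqref{eq:L} with $j=1$ gives $M(u)L(u)\le Ce^{|u|^2/(2(1+\lambda))}$. Hence $\E M(U)^l=\int(ML)^lL^{1-l}\gamma$ is finite for $1\le l<1+\lambda$. Since $\Lambda\le M(U)^{1/\lambda}$, we have $\Lambda\in L^s(P)$ for all $s<\lambda(1+\lambda)$.

\emph{The conditional inequality.} We separate the fluctuations within and between the Gaussian components, as in \cite{BGMZ} and \cite[Lemma~4.7]{Wang}. Let $\bar\psi(u,\alpha)=\E\psi(u,\alpha+Z_t)$. The Gaussian $L^a$-Poincar\'e inequality \cite{Pisier} gives
\[
 \|\psi(X_{1:t})-\bar\psi(U,A_t)\|_a\le C\|\nabla_t\psi\|_a .
\]
Let $A_t'$ be a conditionally independent copy of $A_t$ given $U$, with $(U,A_t,A_t')$ independent of $Z_t$. Put $Y_\tau=\tau A_t+(1-\tau)A_t'+Z_t$. For $a_1>a$, Jensen's and H\"older's inequalities give
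\begin{align*}
 \|\bar\psi(U,A_t)-\E_P[\psi\mid\FF_{t-1}]\|_a
 &\le\|\bar\psi(U,A_t)-\bar\psi(U,A_t')\|_a\\
 &\le C\sup_{0<\tau<1}\bigl(\E|\nabla_t\psi(U,Y_\tau)|^{a_1}\bigr)^{1/a_1}.
\end{align*}
Since $\tau(1-\tau)|\alpha-\alpha'|^2\le(1-\tau)|\alpha|^2+\tau|\alpha'|^2$, we have
\[
 \gamma\bigl(y-\tau\alpha-(1-\tau)\alpha'\bigr)
 \le\gamma(y-\alpha)^\tau e^{(1-\tau)|\alpha|^2/2}\cdot\gamma(y-\alpha')^{1-\tau}e^{\tau|\alpha'|^2/2}.
\]
By H\"older's inequality, the conditional density of $Y_\tau$ given $U$ is therefore at most
\[
 k_t^\tau\Lambda^{1-\tau}\cdot k_t^{1-\tau}\Lambda^\tau=\Lambda k_t .
\]
The supremum above is thus at most $\|\Lambda\|_s^{1/a_1}\|\nabla_t\psi\|_{a_1s'}$. If $a<\theta_tb$, we can choose $a_1>a$ and an admissible $s$ with $a_1s'\le b$. This proves \eqref{eq:cond}.
\end{proof}

For any $\lambda>1$, Lemmas~\ref{lem:chain} and~\ref{lem:subg} give $\Omega\in L^r(P)$ for some $r>2$, and \eqref{eq:Pm} for $m$ close to $1$. This is hypothesis (b) of Proposition~\ref{prop:upper} at $p=2$, as needed for Theorem~\ref{thm:iff}(ii).

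\begin{proof}[Proof of Corollary~\ref{cor:subg}]
By \eqref{eq:threshold} there is $r<(1+\lambda)^2/(2\lambda)$ with $\frac1r+\frac{T-1}{\lambda(1+\lambda)}<\frac1p$. Then $r>p$ and $(1-1/r)\prod_t\theta_t>1-1/p$. So $(\mathrm P_p)$ holds, and Theorem~\ref{thm:suff} applies. If $\lambda\ge2p+\sqrt{p(T-1)}$, then $2/\lambda+(T-1)/\lambda^2\le1/p$, which implies \eqref{eq:threshold}.
\end{proof}

\subsection{Log-concave reference laws}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
The law $\mu$ has moments of all orders. The functions $\rho$, $\varpi$ and $k_t$ are within constant factors of their counterparts for $\mu_0$, and these are log-concave in $x$, $x$ and $x_t$ respectively, by Pr\'ekopa's theorem \cite{Prekopa}. Every log-concave law $\nu$ on $\R^d$ satisfies
\[
 \|\psi-\E_\nu\psi\|_{L^a(\nu)}\le C_a\Bigl(\int|y|^2\,d\nu\Bigr)^{1/2}\|\nabla\psi\|_{L^a(\nu)},\qquad1\le a<\infty;
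\]
see \cite{KLS} for $a=1$ and \cite{BH} for the passage to $a>1$. A bounded perturbation of $\nu$ only changes the constant. Apply this to $k_t$ and integrate over the past. Since $\E[|X_t|^2\mid\FF_{t-1}]$ has all moments, H\"older's inequality gives \eqref{eq:cond} with $\theta_t=1$.

By Lemma~\ref{lem:chain} and Theorem~\ref{thm:suff}, it remains to show that $\Omega\in L^r(P)$ for $1<r<2+\kappa$. For $\kappa=0$ this is part of Lemma~\ref{lem:env}. Let $\kappa>0$. We may assume $\mu=\mu_0$. As in \cite{Wang}, write $\mu*\NN(0,I/2)=e^{-W}$, so that
\[
 \varpi^2=(4\pi)^{-N/2}e^{-W},\qquad\rho(x)=\pi^{-N/2}\int e^{-W(y)-|x-y|^2}\,dy .
\]
By Pr\'ekopa's theorem, $W$ is strongly convex with constant $\kappa_*=2\kappa/(2+\kappa)$. By \eqref{eq:der}, $|\nabla W|\le C\jx$. Put $\theta=(2+\kappa)/(2+2\kappa)$, so that $\theta\kappa_*/2=1-\theta$. Strong convexity then gives
\[
 W(\theta x)+(1-\theta)^2|x|^2\le\theta W(x)+(1-\theta)W(0).
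\]
Restricting the integral for $\rho$ to the unit ball around $\theta x$, we get $\rho(x)\ge e^{-\theta W(x)-C\jx}$. Hence
\[
 \Omega^r\rho\le\exp\Bigl(C\jx-\bigl[r/2-\theta(r-1)\bigr]W(x)\Bigr).
\]
The bracket is positive exactly when $r<2+\kappa$. Since $W$ grows at least quadratically, the right-hand side is then integrable.
\end{proof}

\end{document}
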